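\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Short Proofs of Sharp Norm Estimates]
{Short Proofs of Sharp Norm Estimates for Radon Transforms on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 44A12; Secondary 52A40}
\keywords{Radon transforms, Grassmann manifolds, sharp constants.}

\begin{abstract}
We give short proofs of the two main theorems of Rubin's article on norm
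estimates for $k$-plane transforms. These are the sharp weighted $L^p$
inequality for the Funk transform between compact Grassmannians, and the
comparison of the endpoint norms of the affine and compact transforms. Both
follow from the distribution of the angle between a vector and a random
subspace. By a separate argument we evaluate the endpoint norms, which
confirms the constant conjectured by Rubin, and we find all extremizers.
\end{abstract}

\maketitle

\section{Introduction}

For a Euclidean space $V$, let $G_l(V)$ be the manifold of its
$l$-dimensional subspaces, with the invariant probability measure $d_*\xi$,
and let $G_{n,l}=G_l(\R^n)$. The manifold $\A_{n,l}$ consists of the affine
planes $\xi+y$, where $\xi\in G_{n,l}$ and $y\in\xi^\perp$, and carries the
measure $d_*\xi\,dy$. The same construction inside a plane $\tau$ gives a
measure $d_\tau\z$ on the $l$-planes contained in $\tau$. We study the Funk
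transform and the $(j,k)$-transform,
\begin{align*}
(F_{j,k}\vp)(\tau)&=\int_{G_j(\tau)}\vp(\z)\,d_*\z,
 &&\tau\in G_{n,k},\quad 1\le j<k<n,\\
(R_{j,k}f)(\tau)&=\int_{\z\subset\tau}f(\z)\,d_\tau\z,
 &&\tau\in\A_{n,k},\quad 0\le j<k<n,
\end{align*}
which act on functions on $G_{n,j}$ and $\A_{n,j}$, respectively.

Rubin \cite{Ru19} names two theorems among his main results. One of them,
\cite[Theorem 3.6]{Ru19}, gives the norm of $F_{j,k}$ on weighted $L^p$
spaces. Its proof rests on two earlier papers. The weighted norm of $R_{j,k}$
is taken from \cite{Ru14}, where it is found by means of a hemispherical
representation, Minkowski's inequality on $O(n)\times(0,\infty)$, and a dual
pair of test functions; see Deshmukh and Kumar \cite{DK} for a recent use of
this technique. The result is then moved to $G_{n,j}$ by the stereographic
formulas of \cite{Ru04}. The other theorem, \cite[Theorem 3.3]{Ru19},
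compares the endpoint $L^p$-$L^q$ norms of $R_{j,k}$ and $F_{j+1,k+1}$ and
depends on the same formulas. The stereographic link between the two
transforms goes back to Drury \cite{Dru}.

For $j=0$, the endpoint norm and its extremizers were determined by Christ
\cite{Chr}, Drouot \cite{Dro} and Flock \cite{Fl} with the help of
rearrangement inequalities; see also Galanos \cite{Ga} on monotone flows for
the Radon transform. For general $j$ they are the subject of
\cite[Conjecture 2.4]{Ru19}, of which we know no earlier solution.

\medskip
\noindent{\bf Plan of the Paper.} Sections 2 and 3 contain the short proofs
of Rubin's two theorems. Section 4, which is not needed for them, deals with
the conjecture. Section 5 records geometric consequences.

\medskip
\noindent{\bf Main Results.} Theorem \ref{weighted} is
\cite[Theorem 3.6]{Ru19} for all $1\le p\le\infty$, including sharpness and
the identity for $p=1$. Its proof consists of one beta integral and
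H\"older's inequality, and uses neither the affine transform nor the
stereographic projection. The saving comes from the symmetry
$\xi\mapsto\xi^\perp$ of compact Grassmannians, which turns the two
conditions of the Schur test into the same identity. Theorem \ref{transfer}
is \cite[Theorem 3.3]{Ru19} in the form of an equality. Here the projection
is the one used by Drury and Rubin, but a single identity, proved in a few
lines, replaces all the formulas imported from \cite{Ru04}. The weighted
theorem of \cite{Ru14} then becomes a corollary. These proofs are
self-contained. Theorem \ref{sharp} and Corollary \ref{sharpaffine} go beyond
\cite{Ru19} and give the exact endpoint norms.

\medskip
\noindent{\bf Notation.} We write $\sig_{m-1}=2\pi^{m/2}/\Gamma(m/2)$ and
$1/p+1/p'=1$. The orthogonal projection onto $\xi$ is $P_\xi$, and $|\z|$ is
the distance from the origin to an affine plane $\z$. The standard measures
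are often omitted from integrals. We abbreviate $F=F_{j,k}$ and let
$(F^*\psi)(\z)$ be the mean of $\psi$ over all $\tau\supset\z$. Then
$\int\psi\,F\vp=\int\vp\,F^*\psi$, since both sides equal the mean of
$\vp(\z)\psi(\tau)$ over all flags $\z\subset\tau$.

If $\dim V=m$, $0<l<m$ and $0\ne x\in V$, then the tangent $r$ of the angle
between $x$ and a random $\xi\in G_l(V)$ has the distribution
\begin{equation}\label{angle}
\kappa_{m,l}\,\frac{r^{m-l-1}\,dr}{(1+r^2)^{m/2}},\qquad
\kappa_{m,l}=\frac{\sig_{l-1}\,\sig_{m-l-1}}{\sig_{m-1}}.
\end{equation}
Indeed, by invariance we may fix $\xi$ and let $x$ range over the unit
sphere, and then \eqref{angle} is the usual formula for bispherical
coordinates.

\section{Weighted Norm Estimates on Compact Grassmannians}

Let $1\le j<k<n$ and $\delta=k-j$. For a subspace $\xi\subset\R^n$, denote by
$c(\xi)$, $s(\xi)$ and $t(\xi)$ the cosine, sine and tangent of the angle
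between the coordinate vector $e_n$ and $\xi$. We ignore the null set on
which $cs=0$. For $\lam>0$ put
\[
h_\lam=c^{\lam-j}s^{-\lam-\delta}\ \text{ on }G_{n,j},\qquad
H_\lam=c^{\lam-j}s^{-\lam}\ \text{ on }G_{n,k},
\]
and let $w_l=c^{-l}s^{l-n}$ on $G_{n,l}$. The beta integral we need is
\[
B(\lam)=\int_0^\infty\frac{r^{\delta-1}\,dr}{(1+r^2)^{(\lam+\delta)/2}}
=\frac{\Gamma(\delta/2)\,\Gamma(\lam/2)}{2\,\Gamma((\lam+\delta)/2)}.
\]

\begin{lemma}\label{test}
Let $\lam>0$, $a_\lam=B(\lam)/B(j)$, $b_\lam=B(\lam)/B(n-k)$. Then
\[
Fh_\lam=a_\lam H_\lam,\qquad F^*(w_k/H_\lam)=b_\lam\,w_j/h_\lam .
\]
\end{lemma}

\begin{proof}
Fix $\tau$. For $\z\subset\tau$, let $r$ be the tangent of the angle between
$P_\tau e_n$ and $\z$. Since $P_\z e_n=P_\z P_\tau e_n$,
\begin{equation}\label{cs}
c(\z)^2=\frac{c(\tau)^2}{1+r^2},\qquad s(\z)^2=\frac{s(\tau)^2+r^2}{1+r^2}.
\end{equation}
Apply \eqref{angle} with $V=\tau$, noting that $\kappa_{k,j}=1/B(j)$. The
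powers of $1+r^2$ cancel, and
\[
(Fh_\lam)(\tau)=\frac{c(\tau)^{\lam-j}}{B(j)}\int_0^\infty
\frac{r^{\delta-1}\,dr}{(s(\tau)^2+r^2)^{(\lam+\delta)/2}}
=a_\lam H_\lam(\tau).
\]
The second identity reads
$F^*(s^{\lam-(n-k)}c^{-\lam-\delta})=b_\lam\,s^{\lam-(n-k)}c^{-\lam}$.
Passing to orthogonal complements interchanges $c$ and $s$ and turns $F^*$
into $F_{n-k,n-j}$, so this is the first identity again.
\end{proof}

\begin{theorem}\label{weighted}
Let $1\le j<k<n$, $1\le p\le\infty$,
\[
\nu=\mu-(k-j)/p',\qquad \lam=\mu+n/p-k+j/p'>0.
\]
Put $u=s^\nu c^{\,j-\nu-n/p}$ on $G_{n,k}$ and $v=s^\mu c^{\,k-\mu-n/p}$ on
$G_{n,j}$. Then
\begin{equation}\label{main}
\|u\,F_{j,k}\vp\|_{L^p(G_{n,k})}\le C\,\|v\vp\|_{L^p(G_{n,j})},
\end{equation}
and the best constant is
\[
C=\left(\frac{\Gamma(k/2)}{\Gamma(j/2)}\right)^{1/p'}
\left(\frac{\Gamma((n-j)/2)}{\Gamma((n-k)/2)}\right)^{1/p}
\frac{\Gamma(\lam/2)}{\Gamma((\lam+k-j)/2)}.
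\]
If $p=1$, then $\int u\,F_{j,k}\vp=C\int v\vp$ whenever $\vp\ge0$ or
$v\vp\in L^1$.
\end{theorem}

\begin{proof}
We drop the subscript $\lam$. Since $\mu=\lam+\delta-(n-j)/p$ and
$\nu=\lam-(n-k)/p$, we have
\[
u=w_k^{1/p}/H,\qquad v=w_j^{1/p}/h,\qquad C=a^{1/p'}b^{1/p}.
\]
For $p=\infty$ the theorem follows from $Fh=aH$, with equality for $\vp=h$.
For $p=1$ it follows from $F^*u=bv$. Let $1<p<\infty$. By H\"older's
inequality,
\begin{equation}\label{holder}
|F\vp|^p\le (Fh)^{p-1}F(h^{1-p}|\vp|^p)=(aH)^{p-1}F(h^{1-p}|\vp|^p).
\end{equation}
Multiplying by $u^p=w_k/H^p$ and integrating, we obtain \eqref{main}:
\[
\|uF\vp\|_p^p\le a^{p-1}\int h^{1-p}|\vp|^p\,F^*(w_k/H)
=a^{p-1}b\,\|v\vp\|_p^p .
\]

To see that $C$ is best, let $\eps>0$ and take
$\vp=h_{\lam+\eps}=h\,t^{-\eps}$ on $\{t>1\}$ and $\vp=0$ elsewhere. By
\eqref{cs}, $t(\z)\ge t(\tau)$ for $\z\subset\tau$. Hence on $\{t>1\}$ the
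truncation has no effect, and $F\vp=a_{\lam+\eps}H\,t^{-\eps}$ there. By
\eqref{angle}, the function $t$ carries the measure $w_l\,d_*\xi$ to
$\kappa_{n,l}\,dt/t$. Therefore
\[
\|v\vp\|_p^p=\frac{\kappa_{n,j}}{\eps p},\qquad
\|uF\vp\|_p^p\ge a_{\lam+\eps}^p\,\frac{\kappa_{n,k}}{\eps p}.
\]
Since $\kappa_{n,k}/\kappa_{n,j}=B(j)/B(n-k)=b/a$, the ratio of the
right-hand sides tends to $a^{p-1}b=C^p$ as $\eps\to0$.
\end{proof}

We add three comments.

\smallskip
{\bf 1.} The weights $\alpha$, $\beta$ of \cite[Theorem 3.6]{Ru19} are $u^p$,
$v^p$. That statement is printed with $j\ge0$, but $G_{n,0}$ is a point, and
the shift of indices in its proof gives $j\ge1$.

\smallskip
{\bf 2.} The use of \eqref{holder} is the classical Schur test \cite{Sch}.
The trial functions are the compact counterparts of the truncated powers in
\cite{Ru14}, a paper also inspired by Schur's work on homogeneous kernels.

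\smallskip
{\bf 3.} For $1<p<\infty$ there are no extremizers in \eqref{main}. To see
this, note first that
\begin{equation}\label{rigid}
\vp(\z)=\psi(\tau)\ \text{for almost all flags }\z\subset\tau
\quad\Longrightarrow\quad \vp=\const .
\end{equation}
Indeed, the function $\gamma\mapsto\vp(\gamma\R^j)=\psi(\gamma\R^k)$ on
$O(n)$ is right-invariant, up to null sets, under $O(j)\times O(n-j)$ and
$O(k)\times O(n-k)$. These subgroups generate $O(n)$, because together they
contain a reflection and all rotations in the planes $(e_i,e_{i+1})$. Now an
extremizer gives equality in \eqref{holder} for almost all $\tau$, so that
$|\vp|/h$ is constant by \eqref{rigid}. This is impossible, since
$\|vh\|_p^p=\int w_j=\infty$.

\section{Transition to Affine Grassmannians}

For a plane $\z\subset\R^n$, let $\hat\z$ be the linear span of $\z+e_{n+1}$
in $\R^{n+1}$. Let $\br\z=(1+|\z|^2)^{1/2}$ be the distance from the origin
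to $\z+e_{n+1}$. The map $\z\mapsto\hat\z$ identifies $\A_{n,l}$ with a
subset of full measure in $G_{n+1,l+1}$.

\begin{lemma}\label{lift}
Let $E\subset\R^n$ be an $m$-plane, $0\le l<m\le n$. For every nonnegative or
integrable function $g$ on $G_{l+1}(\hat E)$,
\begin{equation}\label{one}
\int_{\z\subset E}\frac{g(\hat\z)}{\br\z^{m+1}}\,d_E\z
=\frac{\sig_m}{\sig_l\,\br E^{l+1}}\int_{G_{l+1}(\hat E)}g .
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be the point of $E+e_{n+1}$ nearest to the origin, and let $r$ be the
tangent of the angle between $x$ and $\hat\z$. The orthogonal maps of
$\hat E$ that fix $x$ preserve both sides of \eqref{one} and act transitively
on each level set of $r$. Averaging over them, we may assume that $g=g_0(r)$.
The distance from $x$ to $\z+e_{n+1}$ is $r\br E$, and
$\br\z^2=(1+r^2)\br E^2$. In polar coordinates centered at $x$, the left-hand
side becomes
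\[
\frac{\sig_{m-l-1}}{\br E^{l+1}}\int_0^\infty
\frac{g_0(r)\,r^{m-l-1}\,dr}{(1+r^2)^{(m+1)/2}}.
\]
By \eqref{angle}, this equals the right-hand side.
\end{proof}

In the rest of this section, functions $f$ on $\A_{n,j}$ and $g$ on
$G_{n+1,j+1}$ are matched by $f(\z)=\br\z^{-k-1}g(\hat\z)$. The choice
$E=\tau$ in \eqref{one} gives
\begin{equation}\label{inter}
(R_{j,k}f)(\tau)=\frac{\sig_k}{\sig_j}\,\br\tau^{-j-1}\,
(F_{j+1,k+1}g)(\hat\tau).
\end{equation}

\subsection{Unweighted Estimates}

\begin{theorem}\label{transfer}
Let $0\le j<k<n$,
\[
p=\frac{n+1}{k+1},\qquad q=\frac{n+1}{j+1},\qquad
\Omega_{j,k}(n)=\big(\sig_k^{n-j}\sig_j^{k-n}\sig_n^{j-k}\big)^{1/(n+1)}.
\]
The operator $R_{j,k}:L^p(\A_{n,j})\to L^q(\A_{n,k})$ is bounded if and only
if $F_{j+1,k+1}:L^p(G_{n+1,j+1})\to L^q(G_{n+1,k+1})$ is bounded, and
\[
\|R_{j,k}\|=\Omega_{j,k}(n)\,\|F_{j+1,k+1}\|\ge\Omega_{j,k}(n).
\]
\end{theorem}

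\begin{proof}
Since $(k+1)p=(j+1)q=n+1$, formula \eqref{inter} and the case $E=\R^n$ of
\eqref{one} give
\[
\|f\|_p=\Big(\frac{\sig_n}{\sig_j}\Big)^{1/p}\|g\|_p,\qquad
\|R_{j,k}f\|_q=\frac{\sig_k}{\sig_j}\Big(\frac{\sig_n}{\sig_k}\Big)^{1/q}
\|F_{j+1,k+1}g\|_q .
\]
Divide and take the supremum. The lower bound comes from $g=1$.
\end{proof}

This contains both parts of \cite[Theorem 3.3]{Ru19}.

\subsection{Weighted Estimates}

The norm in the next statement was found in \cite{Ru14}. The last assertion
answers the question in comment {\bf 4} of \cite[Subsection 2.1]{Ru19}.

\begin{corollary}\label{affine}
Let $0\le j<k<n$, and let $p,\mu,\nu,\lam$ satisfy the conditions of Theorem
\ref{weighted}. The best constant in
$\|\,|\tau|^\nu R_{j,k}f\|_p\le\omega\,\|\,|\z|^\mu f\|_p$ is
\[
\omega=\pi^{(k-j)/(2p')}
\left(\frac{\Gamma((n-j)/2)}{\Gamma((n-k)/2)}\right)^{1/p}
\frac{\Gamma(\lam/2)}{\Gamma((\lam+k-j)/2)}.
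\]
It is attained if and only if $p=1$ or $p=\infty$.
\end{corollary}

\begin{proof}
Take $u,v,C$ for the triple $(j+1,k+1,n+1)$; this shift does not change
$\lam$ or $\nu$. Since $t(\hat\z)=|\z|$ and $c(\hat\z)=1/\br\z$, the same two
formulas give
\begin{align*}
\|\,|\z|^\mu f\|_p&=(\sig_n/\sig_j)^{1/p}\,\|vg\|_p,\\
\|\,|\tau|^\nu R_{j,k}f\|_p&=(\sig_k/\sig_j)(\sig_n/\sig_k)^{1/p}\,
\|uF_{j+1,k+1}g\|_p .
\end{align*}
Thus $\omega=(\sig_k/\sig_j)^{1/p'}C$, and the extremizers of the two
inequalities correspond to each other.
\end{proof}

\section{The Exact Value of the Endpoint Norm}

We return to $F=F_{j,k}$ on $G_{n,j}$ and set $p=n/k$, $q=n/j$. For a linear
map $A$, let $J_A(\xi)$ be the factor by which $A$ multiplies volumes in the
subspace $\xi$.

\begin{theorem}\label{sharp}
For $1\le j<k<n$ and $\vp\in L^{n/k}(G_{n,j})$,
\[
\|F_{j,k}\vp\|_{L^{n/j}(G_{n,k})}\le\|\vp\|_{L^{n/k}(G_{n,j})}.
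\]
Equality holds if and only if $\vp=\const\cdot J_A^{-k}$ with
$A\in SL(n,\R)$.
\end{theorem}

We use the symmetries to impose a center of mass condition, and then add up
the second variations in the coordinate directions. This strategy is borrowed
from Frank and Lieb's proof of the sharp Hardy--Littlewood--Sobolev
inequality \cite{FL}, and has its origin in the work of Hersch and of Chang
and Yang.

\subsection{Preliminaries}

Three classical facts will be used.

(a) If $A:V\to V'$ is a linear isomorphism of $m$-dimensional Euclidean
spaces, then (see \cite{FT}, \cite[Section 2]{AMR})
\begin{equation}\label{jac}
\int_{G_l(V)}\vp(A\xi)\,J_A(\xi)^{-m}\,d_*\xi=J_A(V)^{-l}\int_{G_l(V')}\vp .
\end{equation}

(b) For $d\ge2$, the hyperplane transform $R_{0,d-1}$ is bounded from
$L^{(d+1)/d}(\R^d)$ to $L^{d+1}(\A_{d,d-1})$ (Oberlin and Stein \cite{OS}).

(c) On a closed Riemannian manifold, the Calder\'on--Zygmund inequality
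$\|\nabla^2\psi\|_r\le\const\,\|\Delta\psi\|_r$ holds for smooth $\psi$ and
$1<r<\infty$; see, e.g., \cite[Chapter 13]{Ta}.

For $A\in SL(n,\R)$ put $\vp_A(\z)=J_A(\z)^{-k}\vp(A\z)$. By \eqref{jac} with
$V=\tau$, we have $(F\vp_A)(\tau)=J_A(\tau)^{-j}(F\vp)(A\tau)$. By
\eqref{jac} with $V=\R^n$, it follows that
\begin{equation}\label{inv}
\|\vp_A\|_p=\|\vp\|_p,\qquad \|F\vp_A\|_q=\|F\vp\|_q .
\end{equation}

The boundedness of $F$ goes back to Drury \cite{Dru}. For completeness we
deduce it from (b), using graph coordinates as in \cite{Chr,Fl}.

\begin{lemma}\label{bounded}
The norm $N=N(n,j,k)$ of $F:L^p\to L^q$ is finite.
\end{lemma}

\begin{proof}
Let $n=k+m$. Almost every $\z\in G_{n,j}$ is the graph of a linear map
$Z:\eta\to\R^m$ with $\eta\in G_{k,j}$, and almost every $\tau\in G_{n,k}$ is
the graph of a linear map $U:\R^k\to\R^m$. Put $J(Z)=\det(I+Z^*Z)^{1/2}$. By
\eqref{jac}, the measure $J(Z)^n d_*\z$ is invariant under $O(k)$ and under
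the shears $Z\mapsto Z+U|_\eta$, so it is a multiple of $d_*\eta\,dZ$.
Likewise, $J(U)^n d_*\tau$ is a multiple of $dU$. Define
\[
(S_m\rho)(U)=\int_{G_{k,j}}\rho(\eta,U|_\eta)\,d_*\eta .
\]
Formula \eqref{jac} for the map $x\mapsto(x,Ux)$ gives
$S_m(J^{-k}\vp)=J^{-j}F\vp$. Thus $N(k+m,j,k)$ is finite exactly when the
best constant $K_m$ in
\[
\int\big[S_m(\rho^{k/(k+m)})\big]^{(k+m)/j}dU
\le K_m\Big(\int\rho\,d_*\eta\,dZ\Big)^{k/j},\qquad\rho\ge0,
\]
is finite.

We claim that $K_{m+1}\le K_1K_m$. Now let $n=k+m+1$, and let $\rho\ge0$ be
bounded and compactly supported. Split off the last rows, $U=(U',U'')$ and
$Z=(Z',Z'')$, and put $\rho_1=\int\rho\,dZ''$. For fixed $U'$ let
\[
w(\eta)=\rho_1(\eta,U'|_\eta)^{k/(k+m)},\qquad
\rho_2(\eta,Z'')=\frac{\rho(\eta,U'|_\eta,Z'')}{w(\eta)^{m/k}},
\]
with $\rho_2=0$ where $w=0$. Then
$\int\rho_2=\int w=S_m(\rho_1^{k/(k+m)})(U')$. Almost everywhere
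$\rho^{k/n}=w^{m/n}\rho_2^{k/n}$, so H\"older's inequality gives
\[
S_{m+1}(\rho^{k/n})(U)\le\Big(\int w\Big)^{m/n}
\big[S_1(\rho_2^{k/(k+1)})(U'')\big]^{(k+1)/n}.
\]
Raise this to the power $n/j$. The integral in $U''$ is then at most
$K_1(\int w)^{(k+m)/j}$, and integration in $U'$ proves the claim.

So it suffices to treat $n=k+1$. By duality and passage to orthogonal
complements, $N(k+1,j,k)=N(k+1,1,d)$ with $d=k+1-j\ge2$. A second use of the
claim reduces the matter to $N(d+1,1,d)$, which is finite by (b) and Theorem
\ref{transfer}.
\end{proof}

From now on, $P$ denotes the matrix-valued function $\xi\mapsto P_\xi$ on
either Grassmannian, and matrices carry the Hilbert--Schmidt norm. The
following normalization is known in statistics as Grassmannian maximum
likelihood estimation \cite{AMR}.

\begin{lemma}\label{position}
If $f\ge0$ and $\|f\|_p=1$, then $\int f_A^p\,P=(j/n)I$ for some
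$A\in SL(n,\R)$.
\end{lemma}

\begin{proof}
Let $L(A)=\int f^p\log J_A$. Let $a_1\ge\dots\ge a_n$ be the singular values
of $A$, and let $E$ be spanned by the first $j$ right singular vectors. Since
$a_1\cdots a_n=1$,
\[
J_A\ge a_n^j\ge a_1^{-n^2},\qquad
J_A\ge a_1\cdots a_j\,J_{P_E}\ge a_1^{1/n}J_{P_E}.
\]
The function $J_{P_E}$ is positive almost everywhere, and its distribution
does not depend on $E$. Hence there is $\eps\in(0,1)$ such that the integral
of $f^p$ over $\{J_{P_E}<\eps\}$ is at most $1/(4n^3)$ for every $E$. Using
the first bound on this set and the second one elsewhere, we get
$L(A)\ge\log\eps+(2n)^{-1}\log a_1$. Thus $L$ attains its minimum at some
$A_0$. For every symmetric traceless $X$, \eqref{jac} gives
\[
0=\frac{d}{d\theta}L(e^{\theta X}A_0)\Big|_{\theta=0}
=\int f(\z)^p\tr(XP_{A_0\z})\,d_*\z=\int f_A^p\,\tr(XP),
\]
where $A=A_0^{-1}$. So $\int f_A^pP$ is a scalar matrix, and its trace is $j$.
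\end{proof}

The next lemma is a quantitative relative of the theorem that an even
function on the sphere with isotropic sections is constant \cite{MRS,PS}. As
in the almost-Schur lemma of De Lellis and Topping \cite{DT}, we test an
identity against a solution of Poisson's equation.

\begin{lemma}\label{schur}
For real $f\in L^p(G_{n,j})$, put $Df=F(fP)-(j/k)(Ff)P$. Then
\[
\Big\|Ff-\int f\Big\|_q\le\const\,\|Df\|_q,
\]
with a constant depending only on $n,j,k$.
\end{lemma}

\begin{proof}
Give $G_{n,k}$ the standard metric, with tangent space
$\tau\otimes\tau^\perp$ at $\tau$. For smooth $\psi$, let $Q(\tau)$ be the
partial trace over $\tau^\perp$ of the Hessian $\nabla^2\psi(\tau)$. It is a
symmetric operator on $\tau$, which we extend by zero to $\tau^\perp$, and
$\tr Q=\Delta\psi$.

For fixed $\z$, the set $\{\tau:\tau\supset\z\}$ is a closed totally geodesic
submanifold, since it is a component of the fixed point set of the isometry
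induced by $I-2P_\z$. Its tangent space is
$(\tau\cap\z^\perp)\otimes\tau^\perp$. The restriction of $\psi$ to it
therefore has Laplacian $\tr\big(Q(\tau)(P_\tau-P_\z)\big)$, and this
function has mean zero over $\tau\supset\z$. Multiplying by $f(\z)$ and
integrating over all flags, we find that
\[
\Big(1-\frac jk\Big)\int (Ff)\,\Delta\psi=\int\tr(Q\,Df).
\]
Given a smooth $g$, solve $\Delta\psi=g-\int g$. Since $\int Ff=\int f$, the
integral on the left equals $\int(Ff-\int f)\,g$. By (c), the right-hand side
is at most $\const\,\|g\|_{q'}\|Df\|_q$. The lemma follows by duality.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Let $f=f_i\ge0$ be a sequence with $\|f\|_p=1$ and $\|Ff\|_q\to N$. By
\eqref{inv} and Lemma \ref{position}, we may assume that $\int f^pP=(j/n)I$.
Consider the probability measure $d\pi=\|Ff\|_q^{-q}(Ff)^q\,d_*\tau$ and the
matrix functions
\[
X=P-\frac jnI\quad\text{on }G_{n,j},\qquad
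Y=\frac{F(fX)}{Ff},\quad T=\frac{Df}{Ff}\quad\text{on }G_{n,k}.
\]
The last two are defined $\pi$-almost everywhere, and all three are bounded
uniformly in $i$.

Let $x$ and $y$ be corresponding entries of $X$ and $Y$. Then $|x|,|y|\le1$
and $\int xf^p=0$. For $|\eps|\le1/2$, the definition of $N$ applied to
$(1+\eps x)f$ gives
\[
\int(1+\eps y)^q\,d\pi\le\frac{N^q}{\|Ff\|_q^q}
\Big(\int(1+\eps x)^pf^p\Big)^{q/p}.
\]
The fraction tends to $1$ by Lemma \ref{bounded}. Average over the two signs
of $\eps$ and use Taylor's formula. This yields
\[
\limsup_{i\to\infty}\Big[(q-1)\int y^2\,d\pi-(p-1)\int x^2f^p\Big]
\le\const\,|\eps| .
\]
Letting $\eps\to0$ and summing over the entries, we obtain
\begin{equation}\label{second}
(q-1)\int|Y|^2\,d\pi\le(p-1)\int|X|^2f^p+o(1).
\end{equation}

Now $Y=T+(j/k)P-(j/n)I$. The matrix $T$ is traceless and satisfies $PT=T$, so
it is orthogonal to $I$ and $P$. Consequently,
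\[
|X|^2=\frac{j(n-j)}{n},\qquad |Y|^2=|T|^2+\frac{j^2(n-k)}{kn}.
\]
For $p=n/k$ and $q=n/j$ the constant terms in \eqref{second} cancel exactly,
which leaves $\int|T|^2d\pi\to0$. Since $T$ is bounded, and $Df=0$ wherever
$Ff=0$,
\[
\|Df\|_q^q=\|Ff\|_q^q\int|T|^q\,d\pi\to0 .
\]
Lemma \ref{schur} now shows that $N=\lim\|Ff\|_q=\lim\int f\le1$.

Constants give equality, and by \eqref{inv} so do the functions
$\const\cdot J_A^{-k}$. Conversely, let $\|F\vp\|_q=\|\vp\|_p=1$. After
replacing $\vp$ by a suitable $\vp_A$, we can apply the above argument to the
constant sequence $f=|\vp|$. It gives $\int f=1=\|f\|_p$, so $|\vp|=1$ almost
everywhere. Then $|F\vp|\le1$, and $\|F\vp\|_q=1$ forces $|F\vp|=1$. Hence
$\vp(\z)=(F\vp)(\tau)$ for almost all flags, and $\vp$ is constant by
\eqref{rigid}. \qed

\begin{corollary}\label{sharpaffine}
In the setting of Theorem \ref{transfer}, $\|R_{j,k}\|=\Omega_{j,k}(n)$. The
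extremizers are the functions
\[
f(\z)=\const\cdot J_M(\z)^{-k-1}\,(1+|M\z|^2)^{-(k+1)/2},
\]
where $M$ is an invertible affine map of $\R^n$ and $J_M(\z)$ is the factor
by which $M$ multiplies volumes in $\z$.
\end{corollary}

\begin{proof}
By Theorem \ref{sharp} and the proof of Theorem \ref{transfer}, the norm is
as stated, and the extremizers are $\const\cdot(\br\z J_A(\hat\z))^{-k-1}$.
Multiplying $A$ on the left by an orthogonal map and a scalar, we may assume
that $A(x+e_{n+1})=Mx+e_{n+1}$ for $x\in\R^n$. Consider the parallelepiped
spanned by an orthonormal frame parallel to $\z$ and a point of $\z+e_{n+1}$.
Its volume is $\br\z$, and its image has volume $J_M(\z)\br{M\z}$. Thus
$\br\z J_A(\hat\z)=J_M(\z)\br{M\z}$.
\end{proof}

This proves the inequality and the value of the norm in
\cite[Conjecture 2.4]{Ru19}. The extremizers proposed there must be corrected
by the factor $J_M^{-k-1}$. For $j=0$ this factor equals $1$, and we recover
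the theorem of \cite{Chr,Dro,Fl} without rearrangements.

\section{Inequalities for Cross-Sections}

The substitutions in this section are those of \cite{Ru19}. We write $V_l$
for the $l$-dimensional volume and $b_l$ for the volume of the unit ball in
$\R^l$.

\subsection{Weighted Estimates}

Let $S\subset\R^n$ be a Borel set. By Fubini's theorem, $R_{j,k}$ takes
$V_j(S\cap\z)$ to $V_k(S\cap\tau)$. Corollary \ref{affine} gives, for
$p<\infty$,
\[
\int_{\A_{n,k}}V_k(S\cap\tau)^p\,|\tau|^{\nu p}\,d\tau
\le\omega^p\int_{\A_{n,j}}V_j(S\cap\z)^p\,|\z|^{\mu p}\,d\z .
\]
For $j=0$ the last integral is $\int_S|x|^{\mu p}\,dx$.

\subsection{Unweighted Estimates}

Let $L\subset\R^n$ be a measurable star set with radial function $\rho_L$.
For $m\in\R$ and $\xi\in G_{n,l}$, let $\tilde V_m(L\cap\xi)$ be $b_l$ times
the mean of $\rho_L^m$ over the unit sphere of $\xi$. Then $F_{j,k}$ takes
$\tilde V_m(L\cap\z)/b_j$ to $\tilde V_m(L\cap\tau)/b_k$, and Theorem
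\ref{sharp} gives
\[
\int_{G_{n,k}}\tilde V_m(L\cap\tau)^{n/j}\,d_*\tau
\le\Big(\frac{b_k}{b_j}\Big)^{n/j}
\Big(\int_{G_{n,j}}\tilde V_m(L\cap\z)^{n/k}\,d_*\z\Big)^{k/j},
\]
with equality for balls centered at the origin. This is
\cite[Conjecture 4.2]{Ru19}.

\end{document}
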